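# Faithfully discretizable C\*-algebras are of type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes asked whether $C(X)\mapsto\ell^\infty(X)$ extends injectively, or faithfully, to a functor on all C\*-algebras. We show that both answers are negative. Every faithfully discretizable C\*-algebra is of type I. Every C\*-valued extension of the functor vanishes on each algebra containing the Jiang–Su algebra unitally, including the CAR algebra and all infinite-dimensional factors. No normality assumption is needed. We also classify all W\*-discretizations.

## 1. The problem and the results

Throughout, $A$ is a unital C\*-algebra. A *context* is a commutative unital C\*-subalgebra $C\subseteq A$, with spectrum $X_C$. For contexts $B\subseteq C$, we identify functions on $X_B$ with their pullbacks along the surjection $X_C\to X_B$.

A *compatible system* in a unital ring $M$ is a family of unital homomorphisms
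$$\phi_C:\ell^\infty(X_C)\to M$$
such that $\phi_C$ extends $\phi_B$ whenever $B\subseteq C$. For a system in a C\*-algebra we require \*-homomorphisms. An *unbounded* system uses the algebras $\mathbb C^{X_C}$ of all functions instead. A system is *faithful* if every $\phi_C$ is injective.

A *compatible discretization* is a compatible system together with a homomorphism $\phi:A\to M$ agreeing with $\phi_C$ on each $C$. A *W\*-discretization* has $M$ a W\*-algebra and each $\phi_C$ normal; here compatibility need not be assumed.

Every functor $F$ extending $C(X)\mapsto\ell^\infty(X)$ gives a compatible system in $F(A)$. Such a functor would give each noncommutative space an "underlying set".

### Previous results

Heunen and Reyes [HR] proved the following.

* Faithful C\*-discretizations always exist if compatibility is dropped.
* Residually finite-dimensional algebras have injective compatible W\*-discretizations. Subhomogeneous algebras and $\mathbb C1+K(H)$ have faithful ones.
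* If $A$ contains a "relatively diffuse" pair of contexts, as $B(H)$ does, then its AW\*-discretizations and its continuous unbounded discretizations vanish.

Their negative results depend on the identity $\sum_x\phi_C(\delta_x)=1$. They left open whether every C\*-algebra has an injective or faithful compatible C\*-discretization [HR, Question 2.6].

The earlier Kochen–Specker obstructions [R, vBH] do not decide this, since matrix algebras are discretizable. Kornell's approach [K] works in a set theory without the axiom of choice. I know of no later resolution, although I could not search the literature. We work in ZFC.

### New results

**Theorem A.** *If $A$ has a faithful compatible system in a C\*-algebra, or a faithful unbounded compatible system in any ring, then $A$ is of type I.*

A *mean* on a set is a finitely additive probability measure on all its subsets. A *coherent mean* on $A$ is a family of means $m_C$ on the sets $X_C$ such that $m_C$ pushes forward to $m_B$ whenever $B\subseteq C$. Let $\mathcal Z$ denote the Jiang–Su algebra.

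**Theorem B.** *If $\mathcal Z$ embeds unitally in $A$, then $A$ has no coherent mean. Every compatible system in a C\*-algebra $M$, and every unbounded compatible system in a ring $M$, has $M=0$.*

The hypothesis holds for:

* all unital $\mathcal Z$-stable algebras;
* all unital algebras of real rank zero with no finite-dimensional representation [ER], including UHF algebras, irrational rotation algebras, Cuntz algebras and infinite-dimensional factors;
* reduced C\*-algebras of nonabelian free groups [TW].

The Kochen–Specker theorem excludes a coherent choice of points in the sets $X_C$. For these algebras, Theorem B excludes even a coherent choice of means.

**Corollary C.** *For compatible C\*-discretizations:*

1. *A unital algebra of real rank zero has a nonzero one if and only if it has a nonzero finite-dimensional representation.*
2. *A von Neumann algebra has an injective one if and only if it is finite of type I. It has a faithful one if and only if it is subhomogeneous.*
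3. *A simple unital algebra has a faithful one if and only if it is a matrix algebra.*
4. *For a countable group $G$, the algebra $C^*(G)$ has a faithful one if and only if $G$ is virtually abelian.*

A C\*-algebra is *scattered* if all its self-adjoint elements have countable spectrum. Let $\Sigma(A)$ be the set of equivalence classes of irreducible representations of $A$ with scattered image, and form the W\*-product
$$\mathsf W(A)=\prod_{\pi\in\Sigma(A)}B(H_\pi).$$

**Theorem D.** *The maps $A\to\mathsf W(A)$ form a functorial W\*-discretization. Every W\*-discretization of $A$ factors through it by a unique normal homomorphism. Moreover:*

1. *An injective W\*-discretization exists if and only if $\Sigma(A)$ separates the points of $A$.*
2. *A faithful one exists if every primitive quotient of $A$ is scattered. For separable $A$, this condition is also necessary.*

**Theorem E.**

1. *For infinite-dimensional $H$, every compatible discretization of $B(H)$ in any ring is zero.*
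2. *There is a separable type I algebra with no injective compatible C\*-discretization. In particular, type I is not sufficient for faithful discretizability.*

### Method

We construct a finite system of integer linear equations with no rational solution, even in a finitely additive probabilistic sense (§2). Using Agol's theorem on hyperbolic groups, we show that it has matrix solutions modulo every large prime (§3). Placing these solutions in commuting subalgebras and applying a homomorphism $\prod_n\mathbb F_{p_n}\to\mathbb Q$ gives the obstruction (§4).

Operator solutions of linear systems originate with Mermin and Peres and were developed by Cleve, Mittal, Liu and Slofstra. Slofstra and Zhang used small cancellation to obtain possibly infinite-dimensional solutions modulo odd primes. Section 3 is in that spirit.

## 2. A linear system with no solution in means

For $a\in\mathbb Q^5$, put $\|a\|=\max_l|a_l|$ and $P_a(t)=\sum_{l=1}^5a_lt^{l-1}$. A polynomial of degree at most four is determined by five values. By equivalence of norms on $\mathbb R^5$, there is an integer $N\ge1$ such that
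$$N\max_{i\in I}|P_a(i)|\ge5\|a\|$$
for all $a$ and all five-element sets $I\subseteq\{1,\dots,17\}$. For $1\le i\le17$, define
$$
\begin{aligned}
\mathrm{Bad}_i&=\{a:N|P_a(i)|<5\|a\|\},\\
L_ia&=(NP_a(i),a_2,a_3,a_4,a_5),\\
L_i'a&=(a_2,NP_a(i),a_3,a_4,a_5).
\end{aligned}
$$
The integer matrices $L_i,L_i'$ have determinant $\pm N$. Also define
$$
\begin{aligned}
S&=\{r\in\mathbb Q^5:\max(|r_1|,|r_2|)\ge2\max(|r_3|,|r_4|,|r_5|)\},\\
\theta(r)&=(r_3,r_4,r_1,r_2,1-r_5).
\end{aligned}
$$
The map $\theta$ is an affine involution. Denote its linear part by $\Theta$.

**Lemma 2.1.**

1. *Each $a$ belongs to at most four of the sets $\mathrm{Bad}_i$.*
2. *If $a\notin\mathrm{Bad}_i$ and $b\notin\mathrm{Bad}_j$, then $L_ia+L_j'b\in S$.*
3. *$S\cap\theta S=\varnothing$.*

*Proof.* Part 1 follows from the choice of $N$.

For part 2, let $r=L_ia+L_j'b$ and $s=\max(\|a\|,\|b\|)$. Then $\max(|r_1|,|r_2|)\ge5s-s=4s$, whereas $|r_l|\le2s$ for $l\ge3$.

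For part 3, suppose $r,\theta r\in S$. Then
$$\max(|r_1|,|r_2|)\ge2\max(|r_3|,|r_4|)\ge4\max(|r_1|,|r_2|).$$
So the first four coordinates vanish. This forces both $r_5=0$ and $1-r_5=0$. ∎

Let $\mathcal G$ be the incidence graph of the points and nonvertical lines in $\mathbb F_{17}^2$. It is bipartite and $17$-regular, and it has no $4$-cycle. Write $E$ for its edge set, so that it has $2|E|/17$ vertices.

At each vertex, number the incident edges $1,\dots,17$. If $e=(u,w)$ has number $i$ at the point $u$ and number $j$ at the line $w$, put
$$R_e(a,b)=L_ia+L_j'b.$$

For $\sigma\in\{0,1\}^E$, let $\sigma+e$ be obtained by changing coordinate $e$. Introduce an unknown five-vector $a_u^\sigma$ for each $\sigma$ and each vertex $u$ of $\mathcal G$. Our system is
$$
R_e(a_u^\sigma,a_w^\sigma)=\theta R_e(a_u^{\sigma+e},a_w^{\sigma+e})
\qquad\text{for all }\sigma\text{ and }e=(u,w).\tag{$*$}
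$$

**Proposition 2.2.** *There are no means $\mu_u^\sigma$ on $\mathbb Q^5$ and $\mu_e^\sigma$ on $\mathbb Q^5\times\mathbb Q^5$ such that, for all $\sigma$ and $e=(u,w)$, the marginals of $\mu_e^\sigma$ are $\mu_u^\sigma,\mu_w^\sigma$ and*
$$(R_e)_*\mu_e^\sigma=(\theta R_e)_*\mu_e^{\sigma+e}.$$
*In particular, $(*)$ has no rational solution.*

*Proof.* Put $\beta_e^\sigma=\mu_e^\sigma\{R_e\notin S\}$. Parts 1 and 2 of Lemma 2.1 give, for each $\sigma$,
$$
\sum_e\beta_e^\sigma\le\sum_{u\text{ a vertex}}\ \sum_{i=1}^{17}\mu_u^\sigma(\mathrm{Bad}_i)\le\frac{8}{17}|E|.
$$
Part 3 gives $\beta_e^\sigma+\beta_e^{\sigma+e}\ge1$. Hence the average of $\sum_e\beta_e^\sigma$ over $\sigma$ is at least $|E|/2$, a contradiction. A rational solution would give such means by taking point masses. ∎

## 3. Matrix solutions modulo every large prime

Fix a prime $p>N$, and put $V=\mathbb F_p^5$ and $\zeta=e^{2\pi i/p}$. An *observable* in $M_d$ is a family $a=(a[x])_{x\in V}$ of orthogonal projections with sum $1$. For commuting observables $a,b$, define
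$$
R_e(a,b)[y]=\sum_{R_e(x,x')=y}a[x]b[x'],\qquad(\theta a)[y]=a[\theta y].
$$

**Proposition 3.1.** *For some $d=d(p)\ge1$, there are observables $a_u^\sigma$ in $M_d$ such that $a_u^\sigma$ and $a_w^\sigma$ commute whenever $(u,w)\in E$, and $(*)$ holds.*

### The geometric input

A *cube of finite groups* assigns a finite group $G_F$ to each nonempty face $F$ of a cube. It also assigns an injection $G_{F'}\to G_F$ to each inclusion $F\subseteq F'$, compatibly with composition.

Its *link* at a vertex $\sigma$ has one $(\dim F-1)$-simplex for each face $F\supsetneq\sigma$ and each coset in $G_\sigma/G_F$, with the natural incidences. A simplicial complex is *flag* if every set of pairwise adjacent vertices spans a simplex.

We use the following combination of published results.

**Gluing theorem.** *Suppose all links of a cube of finite groups are flag simplicial complexes without induced $4$-cycles. Then each $G_F$ embeds in the colimit group $G$, and $G$ is residually finite.*

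Indeed, the flag condition makes this simple complex of groups nonpositively curved. It is therefore developable [BH, II.12.28, III.C.4.17]: the $G_F$ embed in $G$, which acts properly and cocompactly on a CAT(0) cube complex with the stated links. The absence of induced $4$-cycles makes that complex, and hence $G$, hyperbolic [Gr, §4.2.C]. Finally, a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special, hence residually finite. This is Agol's theorem [Ag], which builds on work of Haglund and Wise.

### The vertex group

Take a copy $V_u$ of $V$ for every vertex of $\mathcal G$, and set
$$
\Gamma=\Big(\mathop{\ast}_{u\text{ a point}}V_u\Big)\times\Big(\mathop{\ast}_{w\text{ a line}}V_w\Big).
$$
Write $\iota_u:V\to\Gamma$ for the inclusions. If $e=(u,w)$ has numbers $i,j$ as above, define
$$\rho_e(v)=\iota_u(L_i^{T}v)\,\iota_w((L_j')^{T}v).$$
This is a homomorphism $V\to\Gamma$, and both matrices are invertible modulo $p$.

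**Lemma 3.2.** *Suppose $1\le l\le4$, consecutive edges in $e_1,\dots,e_l$ are distinct, and $v_1,\dots,v_l\ne0$. Then*
$$\rho_{e_1}(v_1)\cdots\rho_{e_l}(v_l)\ne1.$$

*Proof.* The edges that occur form a forest. If an edge incident to a leaf $u$ occurs exactly once in the word, the projection $\Gamma\to V_u$ shows that the word is nontrivial. This includes the case $l=1$.

Otherwise the forest has at least two edges incident to leaves, and each occurs at least twice. The sequence must then be $e,f,e,f$. The edges $e,f$ have different points or different lines. In the corresponding free product, the word projects to a reduced word of length four. ∎

Free products of finitely many finite groups are residually finite, so $\Gamma$ is too. Choose a finite quotient $Q$ in which the finitely many words in Lemma 3.2 remain nontrivial. Keep the notation $\iota_u,\rho_e$ for the maps into $Q$, and put $H_e=\rho_e(V)$.

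### Proof of Proposition 3.1

On the cube $[0,1]^E$, assign the group $Q\times\mathbb F_p$ to each vertex, $V\times\mathbb F_p$ to each edge, and $\mathbb F_p$ to every other face. The groups $\mathbb F_p$ map identically to the last factor.

An edge in direction $e$ has one endpoint with even coordinate sum and one with odd coordinate sum. Its group maps to these endpoints, respectively, by
$$
(v,z)\mapsto(\rho_e(v),z),\qquad(v,z)\mapsto(\rho_e(\Theta^Tv),z+v_5).\tag{1}
$$
Both maps are injective with image $H_e\times\mathbb F_p$. This defines a cube of finite groups.

Each link is a union of simplices $\Delta_q$, for $q\in Q$. The simplex $\Delta_q$ has one vertex $(e,qH_e)$ of each type $e\in E$. Since $H_e\cap H_f=\{1\}$ for $e\ne f$, distinct $\Delta_q$ share at most one vertex. Thus the link is simplicial, and each of its edges lies in a unique $\Delta_q$.

We claim that every cycle of length three or four lies in a single $\Delta_q$. If not, divide the cycle into maximal arcs whose edges lie in a single simplex. This gives $\Delta_{q_1},\dots,\Delta_{q_l}$, with $2\le l\le4$ and cyclically consecutive $q_i$ distinct. Let $e_i$ be the type of the vertex at which the cycle passes from $\Delta_{q_i}$ to $\Delta_{q_{i+1}}$. Consecutive transition vertices are distinct vertices of one simplex, so their types differ. But
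$$
q_i^{-1}q_{i+1}\in H_{e_i}\setminus\{1\},\qquad\prod_{i=1}^lq_i^{-1}q_{i+1}=1,
$$
contradicting the choice of $Q$.

The claim excludes induced $4$-cycles. It also proves the flag condition: given a clique and one of its edges, every other vertex of the clique lies in the unique $\Delta_q$ containing that edge.

By the gluing theorem, the central subgroup $\mathbb F_p$ of the colimit $G$ embeds in a finite quotient of $G$. Take the eigenspace of the regular representation of that quotient on which $z\in\mathbb F_p$ acts by $\zeta^z$. This is a nonzero finite-dimensional unitary representation of $G$. Let $U^\sigma$ be its restriction to the copy of $Q$ at $\sigma$.

Define observables by
$$U^\sigma(\iota_u(v))=\sum_{x\in V}\zeta^{v\cdot x}a_u^\sigma[x].$$
Point subgroups commute with line subgroups, which gives the required commutation. For $r_e^\sigma=R_e(a_u^\sigma,a_w^\sigma)$, we have
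$$U^\sigma(\rho_e(v))=\sum_y\zeta^{v\cdot y}r_e^\sigma[y].$$
For even $\sigma$, the identifications (1) give
$$
U^\sigma(\rho_e(v))=\zeta^{v_5}U^{\sigma+e}(\rho_e(\Theta^Tv))=\sum_y\zeta^{v\cdot\theta y}r_e^{\sigma+e}[y].
$$
Fourier inversion yields $r_e^\sigma=\theta r_e^{\sigma+e}$. The odd case follows because $\theta$ is an involution. ∎

## 4. The vanishing theorem

Call $\Omega\subseteq X_C$ *null* if both of the following hold:

* $m_C(\Omega)=0$ for every coherent mean;
* $\phi_C(1_\Omega)=0$ for every unbounded compatible system in a ring.

Null sets are closed under subsets and finite unions. A set is null if and only if its preimage in the spectrum of a larger context is null.

If $\Omega$ is null, then $\phi_C(1_\Omega)=0$ also for every compatible system in a C\*-algebra $M$. This is because each state of $M$ induces a coherent mean.

Write $CM_k=C_0((0,1],M_k)$, and let $t$ denote the coordinate function.

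**Theorem 4.1.** *Let $\psi_n:CM_{k_n}\to A$ be \*-homomorphisms with mutually commuting ranges, where $k_n\to\infty$. Put $h_n=\psi_n(t1)$ and $Z=C^*(1,h_1,h_2,\dots)$. Then*
$$\Omega=\{\chi\in X_Z:\chi(h_n)>0\text{ for infinitely many }n\}$$
*is null.*

*Proof.* **Step 1: matrix sizes.** After discarding finitely many indices, choose primes $p_n>N$ with $p_n\to\infty$ and $d_n:=d(p_n)\le k_n$.

Embed $M_{d_n}$ in $M_{k_n}$ with multiplicity $\lfloor k_n/d_n\rfloor$ in two ways: in the upper left corner and in the lower right corner. The two units are diagonal projections of rank greater than $k_n/2$, and their sum is at least $1$. Restricting $\psi_n$ along these embeddings gives two sequences of cone homomorphisms. The corresponding elements $h_n',h_n''$ and the $h_n$ all commute, and $h_n\le h_n'+h_n''$.

In the spectrum of a common context we therefore have $\Omega\subseteq\Omega'\cup\Omega''$. So it suffices to treat the case $k_n=d_n$.

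**Step 2: characteristic zero.** For infinite $J\subseteq\mathbb N$, the element $\mathbf1=(1)_{n\in J}$ of $\prod_{n\in J}\mathbb F_{p_n}$ has infinite order. Since $\mathbb Q$ is divisible, we can choose an additive map
$$\lambda_J:\prod_{n\in J}\mathbb F_{p_n}\to\mathbb Q,\qquad\lambda_J(\mathbf1)=1.$$
Applied coordinatewise to vectors, $\lambda_J$ commutes with every affine map having integer coefficients. In particular, it commutes with $R_e$ and $\theta$.

**Step 3: functions on spectra.** Let $\mathbf a=(a_n)$ be a sequence of observables, with $a_n$ in $M_{d_n}$ and indexed by $\mathbb F_{p_n}^5$. Let $C(\mathbf a)$ be the context generated by all the elements $\psi_n(ta_n[x])$. For fixed $n$, these are orthogonal positive elements with sum $h_n$. Hence $Z\subseteq C(\mathbf a)$.

Let $\chi$ be a character of $C(\mathbf a)$ lying over $\Omega$, and put $J=\{n:\chi(h_n)>0\}$. For each $n\in J$, there is exactly one $x_n$ with $\chi(\psi_n(ta_n[x_n]))>0$. Define
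$$\widehat{\mathbf a}(\chi)=\lambda_J((x_n)_{n\in J})\in\mathbb Q^5.$$
Set $\widehat{\mathbf a}=0$ off the preimage of $\Omega$. Note that $J$ depends only on $\chi|_Z$.

Suppose $a_n$ and $b_n$ commute for each $n$, and let $r_n=R_e(a_n,b_n)$. Then $C(\mathbf a),C(\mathbf b),C(\mathbf r)$ generate a context. The product
$$\psi_n(ta_n[x])\,\psi_n(tb_n[x'])\,\psi_n(tr_n[y])$$
vanishes unless $y=R_e(x,x')$. By Step 2, on the spectrum of this context,
$$\widehat{\mathbf r}=R_e(\widehat{\mathbf a},\widehat{\mathbf b}).\tag{2}$$

Now form sequences $\mathbf a_u^\sigma$ and $\mathbf r_e^\sigma$ from the solutions of Proposition 3.1 for the primes $p_n$. The observables in $\mathbf r_e^\sigma$ and $\mathbf r_e^{\sigma+e}$ differ only by the relabelling $\theta$. Therefore
$$
C(\mathbf r_e^\sigma)=C(\mathbf r_e^{\sigma+e}),\qquad
\widehat{\mathbf r}_e^{\,\sigma}=\Theta\,\widehat{\mathbf r}_e^{\,\sigma+e}+(0,0,0,0,1_\Omega).\tag{3}
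$$

**Step 4: contradiction.** Suppose a coherent mean gives $\Omega$ positive mass. Condition on the preimage of $\Omega$ in every context containing $Z$. The conditioned means remain compatible. Let $\mu_u^\sigma$ be the distribution of $\widehat{\mathbf a}_u^{\,\sigma}$, and let $\mu_e^\sigma$ be the joint distribution of $\widehat{\mathbf a}_u^{\,\sigma}$ and $\widehat{\mathbf a}_w^{\,\sigma}$. By (2) and (3), these means contradict Proposition 2.2.

Suppose instead that an unbounded compatible system in $M$ has $\phi_Z(1_\Omega)\ne0$. The ring $M$ is a $\mathbb Q$-vector space, since it receives a unital homomorphism from $\mathbb C$. Choose a $\mathbb Q$-linear map $\ell:M\to\mathbb Q$ with $\ell(\phi_Z(1_\Omega))=1$. Applying the compatible additive maps $\ell\circ\phi_C$ to (2) and (3) gives a rational solution of $(*)$. This again contradicts Proposition 2.2. ∎

## 5. Proofs of Theorems A and B

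### Proof of Theorem A

Suppose $A$ is not of type I. By the Glimm–Sakai theorem, it has an irreducible representation $\pi$ on a space $H$ whose image contains no nonzero compact operator [P, Chapter 6]. We follow Glimm's construction of nested matrix systems.

**Claim.** Let $D\subseteq A$ be a hereditary subalgebra with $\pi(D)\ne0$, and let $k\ge1$. There are a hereditary subalgebra $D'\subseteq D$ with $\pi(D')\ne0$ and \*-homomorphisms
$$\varphi:CM_k\to D,\qquad\kappa:D'\to D$$
with commuting ranges, such that $\kappa$ is injective and $\varphi(t1)\kappa(a)=\kappa(a)$ for all $a\in D'$.

The algebra $D$ acts irreducibly on $\overline{\pi(D)H}$. This space is infinite-dimensional, since $\pi(A)$ contains no nonzero finite-rank operator. Choose a $k$-dimensional subspace $H_0$ of it. By Kadison transitivity, the C\*-algebra of elements of $D$ for which $H_0$ is reducing maps onto $B(H_0)\cong M_k$.

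The cone $CM_k$ is projective, meaning that its \*-homomorphisms lift through surjections [L]. So there is $\varphi_0:CM_k\to D$ with $\pi(\varphi_0(f))|_{H_0}=f(1)$. Put $g(t)=\min(2t,1)$ and
$$
\varphi(f)=\varphi_0(f\circ g),\quad x_{ij}=\varphi(te_{ij}),\quad b=\varphi_0((2t-1)_+e_{11}),\quad D'=\overline{bAb}.
$$
Then $\pi(b)\ne0$, and $x_{11}$ acts as a unit on $D'$. Consequently
$$\kappa(a)=\sum_ix_{i1}ax_{1i}$$
is a \*-homomorphism on $D'$. It satisfies
$$x_{11}\kappa(a)x_{11}=a,\qquad x_{ij}\kappa(a)=x_{i1}ax_{1j}=\kappa(a)x_{ij}.$$
These identities prove the claim.

Starting from $D_0=A$, apply the claim with $k=n$ to obtain $\varphi_n:CM_n\to D_{n-1}$ and $\kappa_n:D_n\to D_{n-1}$. The maps
$$\psi_n=\kappa_1\cdots\kappa_{n-1}\varphi_n$$
have commuting ranges, and $h_nh_{n+1}=h_{n+1}\ne0$.

The compact sets $\{h_n=1\}\subseteq X_Z$ are therefore nonempty and decreasing. Their intersection lies in $\Omega$, so $1_\Omega\ne0$. Theorem 4.1 gives $\phi_Z(1_\Omega)=0$ for either kind of system. Thus no such system is faithful. ∎

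### Proof of Theorem B

We prove more generally that every \*-homomorphism $\gamma:\mathcal Z\to A$, unital or not, sends $1$ to the indicator of a null set.

By [JS], $\mathcal Z\cong\mathcal Z^{\otimes\infty}$, and $\mathcal Z$ contains unital copies of
$$
\{f\in C([0,1],M_k\otimes M_l):f(0)\in M_k\otimes1,\ f(1)\in1\otimes M_l\}
$$
with both $k$ and $l$ arbitrarily large. This algebra receives commuting homomorphisms from $CM_k$ and $CM_l$, given by
$$f\mapsto f(1-t)\otimes1,\qquad f\mapsto1\otimes f(t).$$
The two images of $t1$ sum to $1$.

Place such a pair, with $k,l\ge n$, in the $n$th tensor factor, and compose with $\gamma$. We obtain a sequence as in Theorem 4.1 with
$$h_{2n-1}+h_{2n}=\gamma(1)\quad\text{for all }n.$$
Hence $1_\Omega=\gamma(1)$. If $\gamma$ is unital, the whole spectrum is null, which gives every assertion of Theorem B. ∎

### Proof of Corollary C

1. A finite-dimensional representation is a compatible discretization. If there is none, $\mathcal Z$ embeds unitally by [ER], and Theorem B applies.

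2. Write the von Neumann algebra as $\mathcal N_1\oplus\mathcal N_2$, where $\mathcal N_1$ is its finite type I part. The algebra $\mathcal N_1$ is residually finite-dimensional, so it has an injective compatible discretization [HR]. If $\mathcal N_2\ne0$, it contains the CAR algebra, hence $\mathcal Z$, unitally. The preceding proof shows that every compatible C\*-discretization kills its unit.

   A von Neumann algebra that is not subhomogeneous contains some $\prod_nM_{k_n}$ with $k_n\to\infty$. It is therefore not of type I as a C\*-algebra. The statement on faithfulness follows from Theorem A and [HR].

3. A simple unital type I algebra is a matrix algebra.

4. By Thoma's theorem [T], $C^*(G)$ is of type I exactly when $G$ is virtually abelian. In that case it is subhomogeneous. ∎

## 6. Classification of W\*-discretizations

Call a unital representation *pure point* if the joint eigenvectors of each context span a dense subspace. This property passes to subrepresentations, direct sums, and compositions with unital \*-homomorphisms.

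Let $M\subseteq B(H)$ be a von Neumann algebra. A unital \*-homomorphism $A\to M$ is a W\*-discretization exactly when it is pure point. Indeed, normality forces the $\phi_C(\delta_x)$ to be the joint eigenprojections and to sum to $1$. Conversely, eigenprojections with sum $1$ define a normal $\phi_C$. In particular, the $\phi_C$ are unique, hence compatible.

**Proposition 6.1.** *A representation is pure point if and only if it is a direct sum of irreducible representations with scattered image.*

*Proof.* Every Radon measure on the spectrum of a commutative scattered algebra is atomic, by the classical theorem of Rudin and Pełczyński–Semadeni. This proves sufficiency.

For necessity, we use a Baire argument in the spirit of Simon's Wonderland theorem. Replace $A$ by its image in $B(H)$, assumed pure point, and fix a unit vector $\xi$. For self-adjoint $b$, let $\mu_b$ be its spectral measure at $\xi$, and let $\alpha(b)$ be the largest mass of an atom. Then $\alpha>0$ on $A_{\mathrm{sa}}$.

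For any fixed vector and $\varepsilon>0$, the condition that the spectral measure has an atom of mass at least $\varepsilon$ is preserved by bounded strong limits. To see this, pass to a subnet along which the locations of the atoms converge, and use weak convergence of the spectral measures. In particular, $\{\alpha<\varepsilon\}$ is norm open. By Baire's theorem:

> (†) There is no nonempty closed subset of $A_{\mathrm{sa}}$ in which $\{\alpha<\varepsilon\}$ is dense for every $\varepsilon>0$.

Given $b\in A_{\mathrm{sa}}$ and disjoint open intervals $I_j$, write $P_j=1_{I_j}(b)$. Let $D_j$ be the hereditary subalgebra generated by $\{f(b):f\in C_0(I_j)\}$. Its strong closure is $P_jA''P_j$.

**Step 1: $A''$ has a minimal projection.** Suppose not, and fix $b\in A_{\mathrm{sa}}$ and $\varepsilon,\delta>0$. Choose finitely many intervals $I_j$ of length less than $\delta$, with disjoint closures, whose union has $\mu_b$-measure greater than $1-\varepsilon/2$. Choose a continuous real function $f$ with $|f(s)-s|\le\delta$ that takes a constant value $s_j\in I_j$ on each $I_j$.

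Since $A''$ is diffuse, each $P_j$ is a finite sum of orthogonal projections $q\in A''$ with $\|q\xi\|^2<\varepsilon/2$. Assigning them distinct eigenvalues gives a self-adjoint element whose spectral measure at $P_j\xi$ has all atoms smaller than $\varepsilon/2$. By Kaplansky density and the observation on strong limits, some self-adjoint $c_j\in D_j$ has the same property.

For small $\eta>0$, the restrictions of
$$b'=f(b)+\eta\sum_jc_j$$
to the spaces $P_jH$ have disjoint spectra. Hence $\alpha(b')<\varepsilon$ and $\|b'-b\|<2\delta$. This contradicts (†).

Thus every nonzero pure point representation has an irreducible subrepresentation. By Zorn's lemma, it is a direct sum of irreducibles.

**Step 2: if $A$ acts irreducibly, it is scattered.** Suppose not. An uncountable compact subset of $\mathbb R$ maps continuously onto $[0,1]$. So the closed set
$$\mathcal S=\{b\in A_{\mathrm{sa}}:\operatorname{sp}(b)=[0,1]\}$$
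is nonempty.

Fix $b\in\mathcal S$ and $\varepsilon,\delta>0$. Choose finitely many disjoint intervals $I_j$ of length less than $\delta$, each meeting $(0,1)$, with $\xi=\sum_jP_j\xi$. This is done by cutting at points that are not atoms of $\mu_b$.

Every open subinterval of $(0,1)$ has a nonzero spectral projection. We can therefore choose $\eta_j\in P_jH$ with $\|\eta_j\|=\|P_j\xi\|$ whose spectral measure for $b$ has all atoms smaller than $\varepsilon$.

Each $D_j$ acts irreducibly on $P_jH$. Kadison transitivity gives self-adjoint $c_j\in D_j$ with $e^{ic_j}P_j\xi=\eta_j$. The unitary $u=\exp(i\sum_jc_j)$ preserves each $P_jH$ and is the identity on the complement of their sum. Therefore
$$u^*bu\in\mathcal S,\qquad\|u^*bu-b\|\le2\delta,\qquad\alpha(u^*bu)<\varepsilon.$$
This contradicts (†). ∎

### Proof of Theorem D

The representation $\bigoplus_{\pi\in\Sigma(A)}\pi$ is pure point and has bicommutant $\mathsf W(A)$. By Proposition 6.1, every pure point representation extends uniquely to a normal representation of $\mathsf W(A)$. This proves the universal property and part 1.

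For a morphism $A\to B$, the composite $A\to\mathsf W(B)$ is pure point. The universal property thus makes $\mathsf W$ a functor. Clearly $\mathsf W(C(X))=\ell^\infty(X)$ naturally.

Suppose all primitive quotients are scattered. Each character $x$ of a context $C$ extends to a pure state of $A$, whose GNS vector is a joint eigenvector with character $x$. Hence $\phi_C(\delta_x)\ne0$ in $\mathsf W(A)$ for every $x$. This proves faithfulness.

Conversely, suppose $A$ is separable and has a faithful W\*-discretization. Let $\omega$ be a pure state, with left kernel $L=\{x:\omega(x^*x)=0\}$. Put $h=\sum_n2^{-n}x_n^*x_n$, where $(x_n)$ is dense in the unit ball of $L$. Since $\omega(h)=0$, we have $0\in\operatorname{sp}(h)$.

Faithfulness for $C^*(1,h)$ and Proposition 6.1 give $\pi\in\Sigma(A)$ and a unit vector $\xi$ with $\pi(h)\xi=0$. Then $\pi(L)\xi=0$. For a pure state, $\ker\omega=L+L^*$ [P, §3.13], so the vector state of $\xi$ equals $\omega$. The GNS representation of $\omega$ is therefore $\pi$, and has scattered image. ∎

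## 7. Proof of Theorem E

**Lemma 7.1.** *In a compatible discretization, if $x\in A$ commutes with a context $B$, then $\phi(x)$ commutes with $\phi_B(\ell^\infty(X_B))$.*

*Proof.* Each of $\operatorname{Re}x$ and $i\operatorname{Im}x$ lies in a context containing $B$. Apply compatibility. ∎

### Part 1: ring-valued discretizations of $B(H)$

This argument is a form of the Hausdorff–Banach–Tarski paradox. Let $X$ be the profinite completion of the residually finite group
$$\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle.$$
Left translation by this group is free and preserves Haar measure. The sign homomorphism extends to a continuous function $f:X\to\{\pm1\}$ with $f(s_jx)=-f(x)$.

Each orbit, with edges $\{x,s_jx\}$, is a $3$-regular tree. Choose a root $x$ in each orbit and label its edges $f(x),1,-1$. Proceed outward: at a vertex $y$ whose parent edge has label $c$, label the other two edges $-c$ and $f(y)$. Let $g_j(y)$ be the label of $\{y,s_jy\}$. Then $g_j$ is bounded and $s_j$-invariant, and
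$$f=g_1+g_2+g_3.$$

Identify $H$ with $L^2(X)\otimes H$, and let $C=C(X)\otimes1$. Let $u_j$ be the unitary of translation by $s_j$, and let $q$ be the projection onto $1\otimes H$. Then $u_jq=q$ and $qfu_j=-qf$.

The $s_j$-invariant continuous functions form a context with spectrum $X/\langle s_j\rangle$, and $u_j$ commutes with it. By Lemma 7.1,
$$
\phi(qf)\phi_C(g_j)\phi(q)=\phi(qfu_j)\phi_C(g_j)\phi(q)=-\phi(qf)\phi_C(g_j)\phi(q).
$$
Since $2$ is invertible in $M$, this element is zero. Summing over $j$ gives $\phi(q)=\phi(qf^2q)=0$. There is an isometry $v$ with $v^*qv=1$, so $M=0$. ∎

### Part 2: a type I example

Let $Y=(\mathbb R/\mathbb Z)^5$, and fix $\beta\in\mathbb R/\mathbb Z$ of infinite order. Put
$$\theta_\beta(r)=(r_3,r_4,r_1,r_2,\beta-r_5).$$
For each $c=(i,\epsilon)\in\{1,\dots,17\}\times\{0,1\}$, take a copy $Y_c$ of $Y\times Y$. Equip it with three maps $\tau:Y_c\to Y$, sending $(a,b)$ to
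$$a,\qquad b,\qquad\theta_\beta^{\,\epsilon}(L_ia+L_i'b).$$
These affine maps preserve Haar measure, and any two are jointly surjective onto $Y\times Y$.

Let $X=Y\sqcup\bigsqcup_cY_c$ and $H=L^2(X)$. For each map $\tau$, let $T_\tau:L^2(Y)\to L^2(Y_c)$ be the pullback isometry, extended by zero to $H$. Define the separable algebra
$$A=C^*\big(C(X),K(H),\{T_\tau\}\big).$$

**The algebra is of type I.** Let $f$ be a group character of $Y_c$. If $\tau\ne\tau'$ are two of its three maps, then $T_\tau^*fT_{\tau'}$ has rank at most one. Indeed, by joint surjectivity, the subgroups of $\widehat{Y_c}$ pulled back by their linear parts intersect trivially. If $\tau=\tau'$, the same operator is zero or a scalar multiple of a character of $Y$.

Characters span a dense subspace of $C(Y_c)$. Expanding words in the generators, we find for $P=1_Y$ that
$$PAP=C(Y)+K(L^2(Y)).$$
This corner is of type I, so the ideal generated by $P$ is of type I. That ideal contains $K(H)$ and all $T_\tau$, so its quotient is commutative. Hence $A$ is of type I.

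**Every compatible C\*-discretization kills $K(H)$.** Put $C=C(X)$. The operator $T_\tau$ commutes with the context of continuous functions $f$ satisfying $f|_{Y_c}=f|_Y\circ\tau$. Lemma 7.1 therefore gives
$$
\phi(T_\tau)^*\phi_C(g\circ\tau)\phi(T_\tau)=\phi_C(g)\qquad(g\in\ell^\infty(Y)),\tag{4}
$$
where functions are extended by zero to $X$.

Let $q$ be the rank-one projection onto the constant functions in $L^2(Y)$. The operator $v_c=T_\tau q$ is the same for all three maps on $Y_c$. Suppose $\phi(q)\ne0$, and choose a state $\omega$ of $M$ with $\omega(\phi(q))=1$. Define means on $Y$ and $Y_c$ by
$$
\mu(g)=\omega\big(\phi(q)\phi_C(g)\phi(q)\big),\qquad
\mu_c(g)=\omega\big(\phi(v_c)^*\phi_C(g)\phi(v_c)\big).
$$
By (4), all three maps push $\mu_c$ forward to $\mu$.

Choose an additive map $\lambda:\mathbb R/\mathbb Z\to\mathbb Q$ with $\lambda(\beta)=1$. Applying it coordinatewise, push $\mu$ forward to a mean $\nu$ on $\mathbb Q^5$. Lemma 2.1(2), used for $c=(i,0)$ and $c=(i,1)$, gives
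$$
\nu(\mathbb Q^5\setminus S)\le2\nu(\mathrm{Bad}_i),\qquad
\nu(\mathbb Q^5\setminus\theta S)\le2\nu(\mathrm{Bad}_i).
$$
Since $S\cap\theta S=\varnothing$, we get $1\le4\nu(\mathrm{Bad}_i)$ for every $i$. Summing over $i$ and using Lemma 2.1(1) gives $17\le16$. Hence $\phi(q)=0$, and so $\phi(K(H))=0$. ∎

## 8. Scope

Nonmeasurable sets are essential to these obstructions. If $\ell^\infty(X_C)$ is replaced by the bounded Borel functions, the Borel functional calculus gives a faithful compatible system in $A^{**}$ for every $A$.

Two finer questions are not settled here: exactly which type I algebras have faithful compatible C\*-discretizations, and whether Theorem B holds for every unital algebra without finite-dimensional representations.
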